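\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\dtw}{dtw}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}

\title{Approximating dynamic time warping when only one curve is~\texorpdfstring{$c$}{c}-packed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic time warping (DTW) can be $(1+\eps)$-approximated in nearly-linear time for a pair of $c$-packed curves. The known algorithms lose this guarantee once one of the curves is arbitrary. We show that the assumption is needed on one curve only, and that this curve can be preprocessed. After $O(n)$ time spent on a $c$-packed curve with $n$ vertices, we deterministically $(1+\eps)$-approximate its DTW distance to any curve with $m$ vertices in $O(c\,m\,\eps^{-1}\polylog(n+m))$ time. We obtain similar data structures for subsequence search and for geometric edit distance.
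\end{abstract}

\section{Introduction}

Dynamic time warping (DTW) is a standard way to compare two curves or time series. Its uses range from speech recognition~\cite{Vintsyuk} to stream monitoring~\cite{SFY} and the search of very large time series~\cite{UCR}. It can be described as a game with two tokens.

Place a token on the first vertex of each of two polygonal curves $P$ and $Q$. A move advances one or both tokens to the next vertex, and the game ends when both are on their last vertices. In every position we pay the distance between the tokens. The DTW distance is the least total payment. Paying only for the worst position gives the discrete Fr\'echet distance.

For curves with $n$ and $m$ vertices, dynamic programming computes DTW in $O(nm)$ time~\cite{Vintsyuk}. Gold and Sharir~\cite{GS} gave a mildly subquadratic algorithm for curves on the line. Kuszmaul~\cite{Kuszmaul} obtained strongly subquadratic time for several classes of metrics, at the price of a polynomial approximation factor.

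There is evidence that much better is impossible for general curves. Abboud, Backurs and Vassilevska Williams~\cite{ABW} and Bringmann and K\"unnemann~\cite{BK} ruled out strongly subquadratic exact algorithms under the Strong Exponential Time Hypothesis. Under the Gap Block Disjointness hypothesis, Wang~\cite{Wang} recently ruled out deterministic strongly subquadratic algorithms with any constant approximation factor, even on the line.

These bounds do not apply to realistic curves. Following Driemel, Har-Peled and Wenk~\cite{DHW}, call a curve \emph{$c$-packed} if no ball of radius $r$ contains more than $cr$ of its length. Agarwal, Fox, Pan and Ying~\cite{AFPY} showed how to $(1+\eps)$-approximate DTW in $O(c\,\eps^{-1}n\log n)$ time when $m\le n$ and both curves are $c$-packed. Ying, Pan, Fox and Agarwal~\cite{YPFA} gave a simpler algorithm under the same assumption.

The assumption on the second curve is essential to this approach. The algorithm of~\cite{AFPY} covers the distance matrix by rectangles of nearly constant value, and visits every cell on their boundaries. If $P$ is very short and the vertices of $Q$ alternate between distance $1$ and distance $2$ from it, then every such rectangle has a single row, and all $nm$ cells are visited. Yet a natural use of DTW is to compare a noisy recording with a clean reference. For the Fr\'echet distance, Gudmundsson, Mai and Wong~\cite{GMW} showed that one $c$-packed curve suffices, and asked whether this holds for related problems. They do not consider measures that sum distances, and to our knowledge no subquadratic approximation scheme has been published for DTW in this setting.

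\begin{problem}\label{prob}
Is there a nearly-linear time $(1+\eps)$-approximation of the DTW distance between a $c$-packed curve and a general curve? If the $c$-packed curve is known in advance, can the time be made nearly-linear in the size of the general curve alone?
\end{problem}

The answer to both questions is yes. We preprocess the $c$-packed curve in $O(n)$ time, and answer a query in $\Ot(cm/\eps)$ time, where $\Ot$ hides factors polylogarithmic in $n+m$. The formal statement is Theorem~\ref{thm:main}. Up to logarithmic factors, the total time is at most that of~\cite{AFPY} for two $c$-packed curves. Every curve is $2n$-packed, so under the hypothesis used in~\cite{Wang} no deterministic algorithm can lower the exponent of $c$, even for constant $\eps$. We also give data structures for finding the least DTW distance from $Q$ to a subcurve of $P$ (Theorem~\ref{thm:sub}) and for geometric edit distance (Theorem~\ref{thm:ed}). All three results extend to $\kappa$-bounded curves (Corollary~\ref{cor:bounded}).

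We start from the key idea of~\cite{GMW}: near each vertex of the general curve, a simplification of the $c$-packed curve has few pieces, so the computation can proceed in small layers, one per vertex. For DTW all distance scales matter at once, and our layers are the rows of the distance matrix, each rounded to a few constant blocks. The new difficulty is that a sum depends on exactly where a path crosses each block. Our main step is an exact algorithm for DTW on such matrices, whose time is nearly-linear in the number of blocks (Theorem~\ref{thm:solver}).

\subsection{Related work}

The Fr\'echet distance with one $c$-packed curve is by now well understood. Van der Hoog, Rotenberg and Wong~\cite{HRW} give a data structure for the discrete version, which simplifies the curve at query time. Conradi, van der Hoog, van der Horst and Ophelders~\cite{CHHO} improve the running time of~\cite{GMW} to $O(c\frac{n+m}{\eps}\log\frac{n+m}{\eps})$. For two $c$-packed curves, Blank, Driemel, Har-Peled and Richter~\cite{BDHR} obtain linear time. Simplifying at a single scale, as in~\cite{GMW,HRW,CHHO}, does not suffice for a sum. We take from~\cite{AFPY} the idea of rounding distances at all scales in a polynomial range around the discrete Fr\'echet distance.

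DTW has also been studied for run-length encoded strings. Froese, Jain, Rymar and Weller~\cite{FJRW} use exchange arguments to restrict the optimal path, and Xi and Kuszmaul~\cite{XK} give an approximation scheme. Boneh, Golan, Mozes and Weimann~\cite{BGMW} give an exact algorithm that is nearly-linear in the number of blocks. In these works the blocks form a grid, that is, all rows break at the same columns. Our rows break at unrelated columns. We use the data structure of~\cite{BGMW}, indexed by diagonals as in that paper, for horizontal and diagonal steps. For vertical steps we adapt the Steiner points that Clarkson, Kapoor and Vaidya~\cite{CKV} introduced for rectilinear shortest paths.

For geometric edit distance, the nearly-linear time scheme of~\cite{AFPY} again restricts both curves. For general curves the problem is a case of metric weighted edit distance, which has recently been approximated within constant factors in strongly subquadratic time~\cite{DKK,Gorbachev,MTW}.

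\subsection{Notation}

Throughout, $P=p_1\ldots p_n$ is a $c$-packed curve and $Q=q_1\ldots q_m$ is a general curve in $\mathbb R^d$, where $d$ is fixed and $c\ge1$. Put $N=n+m$. We write $P[a,b]$ for the subcurve $p_a\ldots p_b$, and $|P|$ for the length of $P$. Lengths are counted with multiplicity. We work in the real RAM. We assume $1/n\le\eps\le1/2$, since for smaller $\eps$ the $O(nm)$ time dynamic programs meet our bounds.

Let $M$ be an $m\times n$ matrix. From the cell $(j,x)$, a \emph{horizontal} step leads to $(j,x+1)$, a \emph{vertical} step to $(j+1,x)$, and a \emph{diagonal} step to $(j+1,x+1)$. A \emph{warping path} goes from $(1,1)$ to $(m,n)$ by such steps. Its \emph{cost} is the sum of the entries it visits, and its \emph{width} is their maximum. Let $\dtw(M)$ be the least cost of a warping path.

For the matrix $M(j,x)=\|q_j-p_x\|$, the least cost is $\dtw(P,Q)$ and the least width is the discrete Fr\'echet distance, which we denote by $F$. A warping path has fewer than $N$ cells, so
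\begin{equation}\label{eq:F}
F\le\dtw(P,Q)\le NF.
\end{equation}
A $(1+\eps)$-approximation of a value $v$ is a number in $[v,(1+\eps)v]$.

\section{Compressed algorithm}\label{sec:compressed}

This section develops the two tools of our algorithm. We first round a row of the distance matrix to a few constant blocks (Section~\ref{sec:simpl}). We then compute DTW exactly on a matrix given by its blocks (Section~\ref{sec:solver}). The choice of the rounding scale is left to Section~\ref{sec:approx}.

\subsection{Simplification}\label{sec:simpl}

We simplify $P$ separately for each vertex of $Q$, and more coarsely where $P$ is far from that vertex. Fix a point $q$, a scale $\eta>0$ and a parameter $0<\delta\le1/4$. For an index $i$, put
\[
\mu_i=\delta\,(\|q-p_i\|+\eta).
\]
The \emph{run} starting at $i$ is the longest interval $[i,i']$ with $|P[i,i']|\le\mu_i$. Its \emph{weight} is $\|q-p_i\|+\mu_i$.

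\begin{lemma}\label{lem:simpl}
After $O(n)$ preprocessing time, the following hold for all $q$, $\eta$ and $\delta$.
\begin{enumerate}[a)]
\item The run starting at a given index can be found in $O(\log n)$ time.
\item If $x$ lies in a run of weight $w$, then $w\ge\delta\eta$ and $\|q-p_x\|\le w\le\|q-p_x\|+3\delta(\|q-p_x\|+\eta)$.
\item A family of disjoint runs, whose first vertices are within distance $R$ of $q$, has $O(c\delta^{-1}\log(2+R/\eta))$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
Store the length of every prefix of $P$. Then a) is a binary search.

For b), let the run start at $i$. Since $\|p_i-p_x\|\le\mu_i$, we have $\|q-p_x\|\le w$ and $\|q-p_x\|+\eta\ge(1-\delta)(\|q-p_i\|+\eta)$. Hence
\[
w+\eta=(1+\delta)(\|q-p_i\|+\eta)\le\frac{1+\delta}{1-\delta}(\|q-p_x\|+\eta)\le(1+3\delta)(\|q-p_x\|+\eta).
\]
Also $w\ge\mu_i\ge\delta\eta$.

For c), group the runs $[i,i']$ by the value $\rho\in\{\eta,2\eta,4\eta,\ldots\}$ for which $\rho\le\|q-p_i\|+\eta<2\rho$. There are $O(\log(2+R/\eta))$ groups. Consider a run in the group of $\rho$, with $i'<n$. By maximality, $|P[i,i'+1]|>\delta\rho$. The initial portion of $P[i,i'+1]$ of length $\delta\rho$ lies within distance $3\rho$ of $q$, and disjoint runs give portions of $P$ that do not overlap. As $P$ is $c$-packed, the group has at most $3c/\delta+1$ members.
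\end{proof}

\subsection{Compressed solver}\label{sec:solver}

\begin{definition}
A \emph{compressed matrix} is a matrix in which each row is given as a partition into intervals, called \emph{blocks}, with a common positive \emph{weight} for all cells of a block. Its \emph{size} is the total number of blocks. The first and last cells of every block are \emph{anchors}.
\end{definition}

Let $M$ be a compressed $m\times n$ matrix of size $K$. We will use one property repeatedly: \emph{a cell that is not an anchor stays in its block when it is moved by one column}.

The solver has three steps. The first selects a small set of cells, between which all vertical steps can be assumed to run (Section~\ref{sec:stations}). The second joins these cells by links, which replace the vertical steps (Section~\ref{sec:links}). The third evaluates the resulting recurrence row by row (Section~\ref{sec:sweep}).

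\subsubsection{Constructing the stations}\label{sec:stations}

For each anchor $(j,x)$, each integer $0\le t\le\log_2n$, and each
\[
y\in\{\,2^t\lfloor x/2^t\rfloor,\ 2^t\lceil x/2^t\rceil\,\},
\]
call the cell $(j+y-x,\,y)$ a \emph{station}, provided that it lies in the matrix. In words, we slide each anchor along its diagonal to the nearest multiples of each power of two. There are $\Ot(K)$ stations.

\begin{lemma}\label{lem:stations}
There is a cheapest warping path in which every maximal sequence of vertical steps starts and ends at a station.
\end{lemma}

\begin{proof}
Among the cheapest warping paths, take one that visits the most anchors. The cells $(1,1)$ and $(m,n)$ are anchors. Cut the path at its anchors into \emph{legs}, so that no interior cell of a leg is an anchor.

First, we show that adjacent vertical and diagonal steps of a leg can be swapped. A swap moves the cell between the two steps by one column, and changes no other cell. That cell is not an anchor, so the cost is unchanged. The new path still visits all the old anchors, so by our choice the moved cell has not become an anchor. Thus the new path is again a cheapest path with the most anchors, its legs have the same endpoints, and we may continue to swap.

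Second, we show that no leg contains both a horizontal and a vertical step. Otherwise, choose two such steps with only diagonal steps between them, and swap the vertical step until it is adjacent to the horizontal one. Replacing the pair by one diagonal step removes a cell of positive weight. This contradicts optimality.

Third, consider a leg from $(j_1,x_1)$ to $(j_2,x_2)$ that contains a vertical step. It has only vertical and diagonal steps, which we may put in any order. Let $y\in[x_1,x_2]$ be divisible by the largest possible power of two, say $2^t$. One of any two consecutive multiples of $2^t$ is divisible by $2^{t+1}$, so $y$ is the only multiple of $2^t$ in $[x_1,x_2]$. Hence
\[
y=2^t\lceil x_1/2^t\rceil=2^t\lfloor x_2/2^t\rfloor .
\]
Reorder the leg as $y-x_1$ diagonal steps, then all its vertical steps, then $x_2-y$ diagonal steps. The vertical steps now run from $(j_1+y-x_1,y)$ to $(j_2+y-x_2,y)$. These are stations generated by the two ends of the leg. Doing this in every leg proves the lemma.
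\end{proof}

\subsubsection{Constructing the links}\label{sec:links}

Sort the stations of each column, and add a \emph{link} from each station to the next one in its column. Let $C_j(x)=\sum_{k\le j}M(k,x)$. Following a link from $(j',x)$ to $(j,x)$ by vertical steps adds $C_j(x)-C_{j'}(x)$ to the cost of a path.

Let $W=1+N\max_{j,x}M(j,x)$, which exceeds $\dtw(M)$. Put $D(0,0)=0$ and $D(j,0)=D(0,x)=W$ for $j,x\ge1$. For each cell, define
\begin{equation}\label{eq:rec}
D(j,x)=\min\begin{cases}
D(j-1,x-1)+M(j,x),\\
D(j',x)+C_j(x)-C_{j'}(x)&\text{if there is a link from $(j',x)$ to $(j,x)$,}\\
D(j,x-1)+M(j,x)&\text{if $x>1$.}
\end{cases}
\end{equation}
Unfolding the recurrence, $D(m,n)$ is a minimum over paths made of diagonal steps, links and horizontal steps. Those that start at a boundary value $W$ cost more than $\dtw(M)$. The others are warping paths, counted with their true costs, and they include the path of Lemma~\ref{lem:stations}. Therefore $D(m,n)=\dtw(M)$.

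\subsubsection{Returning the cost}\label{sec:sweep}

To evaluate~\eqref{eq:rec} without visiting every cell, we use the range operations of Boneh, Golan, Mozes and Weimann. Their $\mathsf{LeftLinearWave}$ is called $\mathsf{Wave}$ below.

\begin{fact}[\cite{BGMW}]\label{fact:waves}
Let $A$ be an array of any length that is initially zero. Any sequence of $s$ of the following operations can be performed in $O(s\polylog s)$ total time.
\begin{enumerate}[a)]
\item $\mathsf{Lookup}(u)$ returns $A[u]$.
\item $\mathsf{AddConst}(l,r,v)$ adds $v$ to $A[u]$ for all $l\le u\le r$.
\item $\mathsf{Wave}(l,r,w)$ sets $A[u]$ to $\min_{l\le t\le u}\,(A[t]+(u-t)w)$ for all $l\le u\le r$.
\end{enumerate}
\end{fact}

We keep two such arrays. The array $C$ is indexed by columns. The array $A$ is indexed by the diagonals $x-j\in[1-m,n-1]$, and is initialised by two additions to be $0$ at index $0$ and $W$ elsewhere. For $j=1,\ldots,m$ we do the following.
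\begin{enumerate}
\item For each block $[l,r]$ of row $j$, with weight $w$, add $w$ to $A[l-j,\ldots,r-j]$ and to $C[l,\ldots,r]$.
\item For each link from a station $(j',x)$ to a station $(j,x)$, lower $A[x-j]$ to $D(j',x)+C[x]-C_{j'}(x)$ if this is smaller. This takes two lookups and one addition.
\item For each block $[l,r]$ of row $j$ from left to right, with weight $w$, apply $\mathsf{Wave}(\max(l-1,1)-j,\ r-j,\ w)$ to $A$.
\item For each station $(j,x)$, record $D(j,x)=A[x-j]$ and $C_j(x)=C[x]$.
\end{enumerate}
At the end we return $A[n-m]$. This gives the following theorem.

\begin{theorem}[Compressed solver]\label{thm:solver}
Given a compressed $m\times n$ matrix $M$ of size $K$, one can compute $\dtw(M)$ exactly in $\Ot(K)$ time.
\end{theorem}

\begin{proof}
First, we prove by induction that after row $j$ we have $A[x-j]=D(j,x)$ and $C[x]=C_j(x)$ for all $1\le x\le n$. The claim for $C$ follows from Step~1. Before row $j$ we have $A[x-j]=D(j-1,x-1)$. For $j,x\ge2$ this is the induction hypothesis, and in the other cases the entry still holds its initial value.

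After Step~1, $A[x-j]$ equals the first term of~\eqref{eq:rec}. After Step~2, it equals the minimum of the first two terms. When Step~3 reaches a block $[l,r]$, the entry of column $l-1$, if there is one, is already final. Every horizontal step into a cell of the block adds $w$. So the wave is the third term of~\eqref{eq:rec}, unfolded across the block. This completes the induction, and the returned value is $D(m,n)=\dtw(M)$.

Second, we bound the running time. Generating and sorting the stations takes $\Ot(K)$ time. We perform a constant number of operations per block and per station, which take $\Ot(K)$ time by Fact~\ref{fact:waves}.
\end{proof}

\section{Approximation algorithm}\label{sec:approx}

To apply Lemma~\ref{lem:simpl}, we need a scale $\eta$ that is small compared with $\dtw(P,Q)$, and we need $R/\eta$ to be polynomial in $N$. Both must be arranged without reading all of $P$. In Section~\ref{sec:split} we split the curves at their long edges, and in Section~\ref{sec:scale} we use the splits to estimate $F$. These two steps do not use packedness. Matching long edges to one another is a familiar device for the Fr\'echet distance, see for example~\cite{CF}. Section~\ref{sec:main} assembles the algorithm.

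\subsection{Splitting the curves}\label{sec:split}

A \emph{split} divides the vertices of $P$ into consecutive subcurves $P_1,\ldots,P_s$, and those of $Q$ into the same number of consecutive subcurves $Q_1,\ldots,Q_s$. An edge is \emph{inner} if it lies within one of these parts. A warping path \emph{respects} the split if it is a concatenation of warping paths for the pairs $(P_t,Q_t)$, joined by diagonal steps.

In $O(n)$ time, build a balanced tree on the edges of $P$ that stores the greatest edge length in each subtree. It finds the next edge longer than a given value in $O(\log n)$ time.

\begin{lemma}\label{lem:split}
Given $Q$ and $r>0$, one can in $\Ot(m)$ time either reject $r$, or accept $r$ and return a split, so that the following hold.
\begin{enumerate}[a)]
\item In a returned split, every inner edge is shorter than $5mr$, and for every $t$ the first vertices of $P_t$ and $Q_t$ are within distance $r$.
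\item If $F\le r$, then $r$ is accepted, and every warping path of width at most $r$ respects the split.
\end{enumerate}
\end{lemma}

\begin{proof}
The $m$ intervals $[(5k-4)r,5kr]$, for $1\le k\le m$, are disjoint, and $Q$ has $m-1$ edges. Choose an interval that contains no edge length of $Q$, and write it as $[\tau-2r,\tau+2r]$. Then $3r\le\tau<5mr$. Call an edge \emph{long} if it is longer than $\tau$. List the long edges of $Q$ and those of $P$, stopping after $m$ edges of $P$. Reject if their numbers differ. Otherwise, split both curves at their long edges, and accept if and only if all pairs of first vertices are within distance $r$. This gives a) and the running time.

For b), consider one step of a warping path of width at most $r$. Suppose it moves a distance $\ell_P$ on $P$ and $\ell_Q$ on $Q$, each of which is zero or an edge length. By the triangle inequality, $|\ell_P-\ell_Q|\le2r$. By the choice of $\tau$, either $\ell_Q>\tau+2r$, and then $\ell_P>\tau$, or $\ell_Q<\tau-2r$, and then $\ell_P<\tau$. So the step crosses a long edge of $P$ if and only if it crosses a long edge of $Q$. Hence the numbers of long edges agree and the path respects the split. In particular it visits every pair of first vertices, so $r$ is accepted.
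\end{proof}

\subsection{Approximating the scale}\label{sec:scale}

\begin{lemma}\label{lem:scale}
Given $Q$, one can compute in $\Ot(m)$ time a value $\Delta$ with $F\le\Delta\le7N^2F$.
\end{lemma}

\begin{proof}
Let $r_1<\dots<r_k$ be the distinct positive values $\ell/(5m)$, where $\ell$ is an edge length of $Q$. Regard $r_0=0$ as rejected, and $r_{k+1}=\infty$ as accepted with the split $P_1=P$, $Q_1=Q$. A binary search with Lemma~\ref{lem:split}, maintaining a rejected lower end and an accepted upper end, finds a rejected $r_i$ such that $r=r_{i+1}$ is accepted. Note that $F\ge r_i$. Using the split for $r$, let
\[
\Delta=\max_t\ \big(f_t+|P_t|+|Q_t|\big),
\]
where $f_t$ is the distance between the first vertices of $P_t$ and $Q_t$. Any path that respects the split has width at most $\Delta$, so $F\le\Delta$.

An inner edge of $Q$ has length $\ell<5mr$. Hence $\ell/(5m)\le r_i$, and $\ell\le5mF$. For the remaining terms we have two cases.
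\begin{itemize}
\item $F>r$. By Lemma~\ref{lem:split}a, every $f_t$ is at most $F$, and every inner edge of $P$ has length at most $5mF$.
\item $F\le r$. A path of width $F$ respects the split, so every $f_t$ is at most $F$. The path crosses an inner edge of $P$ while it either stays at a vertex of $Q$ or crosses an inner edge of $Q$. So that edge of $P$ has length at most $2F+5mF\le7mF$.
\end{itemize}
In both cases, $\Delta\le F+7mF(N-2)\le7N^2F$.
\end{proof}

\subsection{Approximating the DTW distance}\label{sec:main}

\begin{theorem}\label{thm:main}
A $c$-packed curve $P$ with $n$ vertices in $\mathbb R^d$ can be preprocessed in $O(n)$ time and space for the following queries. Given $\eps$, indices $a\le b$, and any curve $Q$ with $m$ vertices, a $(1+\eps)$-approximation of $\dtw(P[a,b],Q)$ is returned deterministically in $\Ot(cm/\eps)$ time. The value of $c$ need not be known.
\end{theorem}

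\begin{proof}
First, we describe the preprocessing. We store the vertices, the prefix lengths, and the tree of Section~\ref{sec:split}. These also serve any subcurve of $P$, and a subcurve is again $c$-packed. So we may assume that $a=1$ and $b=n$.

Second, we describe the query. Compute $\Delta$ by Lemma~\ref{lem:scale}. If $\Delta=0$, return $0$, which is correct by~\eqref{eq:F}. Otherwise, put
\[
r=N\Delta,\qquad\eta=\frac{\Delta}{7N^3},\qquad\delta=\frac\eps6 .
\]
Then $\dtw(P,Q)\le r$ and $N\eta\le F\le\dtw(P,Q)$. Apply Lemma~\ref{lem:split} to $r$, which is accepted. For each $t$ and each vertex $q$ of $Q_t$, partition the indices of $P_t$ into runs for $q$. Each run starts just after the previous one, and the last is cut off at the end of $P_t$. These runs and their weights form the rows of a compressed matrix $M_t$. Return $V=\sum_t\dtw(M_t)$, computed by Theorem~\ref{thm:solver}.

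Third, we prove correctness. Warping paths for the matrices $M_t$ concatenate to a warping path for $P$ and $Q$, and no weight is below the true distance. So $V\ge\dtw(P,Q)$. Conversely, an optimal path for $P$ and $Q$ has width at most $\dtw(P,Q)\le r$, so it respects the split. Summing Lemma~\ref{lem:simpl}b over its cells gives
\[
V\le\dtw(P,Q)+3\delta\,(\dtw(P,Q)+N\eta)\le(1+\eps)\dtw(P,Q).
\]

Fourth, we bound the running time. By Lemma~\ref{lem:split}a, any vertex of $P_t$ and any vertex of $Q_t$ are within distance $R=r+5mNr\le6N^3\Delta$. So $R/\eta\le42N^6$, and by Lemma~\ref{lem:simpl}c every row has $O(c\eps^{-1}\log N)$ blocks. The matrices have $m$ rows in total. Building and solving them therefore takes $\Ot(cm/\eps)$ time.
\end{proof}

\begin{corollary}
If $P$ is $c$-packed and $Q$ is arbitrary, then $\dtw(P,Q)$ can be $(1+\eps)$-approximated in $O(n)+\Ot(cm/\eps)$ time.
\end{corollary}

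The proof uses the ambient space only through distance evaluations and the triangle inequality. The dependence on $d$ is therefore linear, and Theorem~\ref{thm:main} holds in any geodesic metric space with constant-time distances.

It also holds for the variant that minimises $(\sum\|q_j-p_x\|^k)^{1/k}$ over warping paths, for a fixed integer $k\ge1$, such as the common choice $k=2$. This variant satisfies~\eqref{eq:F}. We give the solver the $k$-th powers of the weights and return the $k$-th root of $V$. The upper bound then follows from Lemma~\ref{lem:simpl}b and Minkowski's inequality.

\section{Extensions}

In the next two problems we do not know which part of $P$ is relevant to a vertex of $Q$. As in~\cite{GMW}, we find it by range searching (Section~\ref{sec:trunc}). We then treat subsequence search (Section~\ref{sec:sub}), geometric edit distance (Section~\ref{sec:ed}) and $\kappa$-bounded curves (Section~\ref{sec:bounded}).

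\subsection{Truncated simplification}\label{sec:trunc}

\begin{lemma}\label{lem:trunc}
After $\Ot(n)$ preprocessing time, given $q$, $\delta\le1/4$ and $0<\eta\le U$, one can partition $[1,n]$ into $O(c\delta^{-1}\log(2+U/\eta))$ weighted blocks, in $\polylog n$ time per block, with the following property. If $x$ lies in a block of weight $w$ and $z=\min(\|q-p_x\|,U)$, then $\delta\eta\le w\le U$ and $z\le w\le z+3\delta(z+\eta)$.
\end{lemma}

\begin{proof}
Build a range tree~\cite{Bentley} on the vertices of $P$, with each canonical subset sorted by index. In $\polylog n$ time it finds the first vertex after a given index that lies in a given axis-parallel box. Let $H$ be the cube of side $2U$ centred at $q$, and scan $P$ from the start. If the current vertex is outside $H$, make one block of weight $U$ that ends just before the next vertex in $H$, or at $n$ if there is none. Otherwise, take the run starting at the current vertex, and cap its weight at $U$.

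The bounds on $w$ follow from Lemma~\ref{lem:simpl}b. Lemma~\ref{lem:simpl}c with $R=\sqrt d\,U$ bounds the number of runs, and no two of the other blocks are adjacent.
\end{proof}

\subsection{Approximating the best subsequence}\label{sec:sub}

\begin{theorem}\label{thm:sub}
A $c$-packed curve $P$ can be preprocessed in $\Ot(n)$ time so that, given $\eps$ and any curve $Q$, a $(1+\eps)$-approximation of $D^*=\min_{a\le b}\dtw(P[a,b],Q)$ is returned deterministically in $\Ot(cm/\eps)$ time.
\end{theorem}

\begin{proof}
Let $F^*$ be the least discrete Fr\'echet distance from $Q$ to a subcurve of $P$, measured in the $L_\infty$ norm. With $S=\sqrt d\,N$, we have $F^*\le D^*\le SF^*$.

First, we build a test for a value $r>0$. Apply Lemma~\ref{lem:trunc} to every $q_j$, with $\eta=r/N$ and $U=4Sr$. Pad the matrix as in~\cite{SFY}, with a new first row and a new last row, each a single block of weight $\delta\eta$. Let $V(r,\delta)$ be the value returned by Theorem~\ref{thm:solver}, in $\Ot(cm/\delta)$ time. The middle rows of a warping path form a warping path for $Q$ and a subcurve of $P$. Conversely, any such path can be extended by at most $N$ cells of the new rows. Hence
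\[
\min(D^*,U)\le V(r,\delta)\le(1+3\delta)D^*+4\delta r .
\]
Accept $r$ if $V(r,1/4)\le3Sr$. Then every $r\ge F^*$ is accepted, and acceptance implies $D^*\le3Sr$.

Second, we search for $r$. Call a positive number a \emph{candidate} if it is the absolute difference between a vertex of $P$ and a vertex of $Q$ in some coordinate. Then $F^*$ is zero or a candidate, and if there are no candidates we return $0$. Once $P$ is presorted by each coordinate, the candidates form $2dm$ implicit sorted lists, which we search as in~\cite{FJ}. Maintain an open interval, initially $(0,\infty)$. In each round, find the part of every list inside the interval, and test the median of the medians of these parts, weighted by their sizes. The tested value becomes the upper end if it is accepted, and the lower end otherwise. Each round discards a quarter of the remaining candidates, so none remain after $O(\log N)$ rounds. Let $r$ be the final upper end. It is finite, since the largest candidate cannot be rejected. Either $F^*=D^*=0$, or $F^*$ is a candidate above the lower end, in which case $r\le F^*\le D^*\le3Sr$.

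Third, we compute $V=V(r,\eps/7)$. If $D^*=0$, then $V<r$. Otherwise, $r\le D^*\le V\le(1+\eps)D^*$. So we return $0$ if $V<r$, and $V$ otherwise.
\end{proof}

\subsection{Approximating the geometric edit distance}\label{sec:ed}

Fix a gap penalty $g>0$. The \emph{geometric edit distance} $\ed(P,Q)$ is the least cost of an order-preserving matching between vertices of $P$ and $Q$, where a matched pair costs its distance and an unmatched vertex costs $g$.

We restate this in terms of paths. Extend a compressed $m\times n$ matrix $M$ by a column $n+1$, whose cells are blocks of weight $\infty$, and then by a row $m+1$ that is a single block. An \emph{edit path} goes from $(1,1)$ to $(m+1,n+1)$. Horizontal and vertical steps cost $g$, and the diagonal step leaving $(j,x)$ costs $M(j,x)$. Let $\ed(M)$ be the least cost of an edit path. For the distance matrix this is $\ed(P,Q)$. Capping the distances at $2g$ does not change it, since a diagonal step can be replaced by two other steps.

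Stations no longer suffice, because it now matters in which rows the vertical steps occur. We instead show that between anchors they can be chosen by one of a few fixed rules.

\subsubsection{Constructing the policies}

A \emph{policy} is a pair $\pi=(\theta,R)$, where $\theta$ is a weight and $R$ is a set of rows. It \emph{skips} a cell $(j,x)$ if $M(j,x)>\theta$, or if $M(j,x)=\theta$ and $j\in R$. A path \emph{obeys} $\pi$ if, whenever it leaves a row, it does so vertically from a cell that $\pi$ skips or diagonally from a cell that $\pi$ does not skip. Horizontal steps are unrestricted.

Suppose $M$ has $L$ distinct weights, counting $\infty$, and let $0<\delta\le1/4$. In each of $\lceil2\log_2N\rceil$ independent rounds, draw independent uniform numbers $h_1,\ldots,h_m\in[0,1]$, and form the sets
\[
\{\,j:h_j\le(1-\delta/8)^i\,\},\qquad1\le i\le8\delta^{-1}\ln(4m)+1 .
\]
Let $\mathcal R$ consist of these sets and the set of all rows. Let $\Pi$ contain all policies $(\theta,R)$ with $\theta$ a weight of $M$ and $R\in\mathcal R$, so $|\Pi|=\Ot(L/\delta)$. A path is \emph{admissible} if it can be cut at anchors into subpaths that each obey some policy in $\Pi$.

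\begin{lemma}\label{lem:policy}
With probability at least $1-1/N$, some admissible edit path costs at most $(1+2\delta)\ed(M)$.
\end{lemma}

\begin{proof}
Fix a cheapest edit path that visits the most anchors, and cut it at its anchors into at most $N$ legs. Consider one leg. For each row $j$ that it leaves, let $w_j$ be the weight of the cell from which it leaves. Call the row \emph{skipped} if that step is vertical, and \emph{matched} if it is diagonal.

First, we find the structure of the leg. Exchange the steps that leave a skipped row $j$ and a matched row $j'$. This shifts the cells between the two steps by one column. These cells are not anchors, so they stay in their blocks and no value $w_k$ changes. The cost increases by $w_j-w_{j'}$, so $w_j\ge w_{j'}$. If equality holds, then the new path is again cheapest, and by our choice it gains no anchor, so we may exchange again.

Let $\theta$ be the least weight of a skipped row, or $\infty$ if there is none. Let $T$ be the set of rows with $w_j=\theta$, and let $s$ of them be skipped. We have shown that rows heavier than $\theta$ are skipped and lighter rows are matched. Moreover, any $s$ rows of $T$ can be made the skipped ones without changing the cost or the values $w_k$.

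Second, suppose that some $R\in\mathcal R$ satisfies
\begin{equation}\label{eq:R}
s\le|R\cap T|\le(1+\delta)s .
\end{equation}
Make $s$ rows of $R\cap T$ the skipped ones. In each other row of $R\cap T$, replace the diagonal step by a vertical step followed by a horizontal step. The leg now obeys $(\theta,R)$. Its cost grew by at most $2g\delta s$, and it was at least $gs$. So it grew by a factor of at most $1+2\delta$.

Third, we show that such an $R$ is likely to exist. If $|T|\le(1+\delta)s$, take all rows. This includes the case $\theta=\infty$, where $s=|T|$. Otherwise $s\ge1$, and $s+k\le|T|$ for $k=\lfloor\delta s\rfloor+1$. In one round, let $y$ be the $(s+k)$-th smallest value $h_j$ with $j\in T$. Given $y$, the $s+k-1\le2s$ smaller values are uniform in $[0,y]$. The expected number of them above $(1-\delta/8)y$ is at most $\delta s/4<k/4$. By Markov's inequality, $k$ or more lie there with probability at most $1/4$. Also, $y<1/(4m)$ with probability at most $1/4$.

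If neither event occurs, then one of our thresholds lies in $[(1-\delta/8)y,\,y)$. Its set contains between $s$ and $s+k-1$ rows of $T$, and so satisfies~\eqref{eq:R}. Thus all rounds fail with probability at most $N^{-2}$. A union bound over the legs completes the proof.
\end{proof}

\subsubsection{Returning the cost}

\begin{lemma}\label{lem:edsweep}
If $M$ has size $K$, then the least cost of an admissible edit path can be computed in $\Ot(|\Pi|K)$ time.
\end{lemma}

\begin{proof}
For $\pi\in\Pi$, let $E_\pi(j,x)$ be the least cost of reaching $(j,x)$ by an admissible path from $(1,1)$ to an anchor, followed by a path that obeys $\pi$. Either part may be empty. The answer is $\min_\pi E_\pi(m+1,n+1)$.

We sweep the rows, and maintain the arrays $B_\pi[x]=E_\pi(j,x)-gx$ for the current row $j$. A horizontal step preserves this quantity, so each array is non-increasing. In row $1$ all entries equal $-g$. We pass from row $j$ to row $j+1$ as follows.
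\begin{enumerate}
\item For each $\pi$, treat each block of row $j$, with weight $w$. If $\pi$ skips its cells, add $g$ to its entries. Otherwise, add $w-g$ and move them one position to the right. Keep the smaller entry where two collide, and put $\infty$ where none lands. This accounts for the step that leaves row $j$.
\item Each array now consists of non-increasing pieces, $O(1)$ per block. From left to right, cap each piece at the last value of the previous piece. This takes prefix minima, and accounts for horizontal steps in row $j+1$.
\item For each anchor $(j+1,x)$ from left to right, compute $v=\min_\pi B_\pi[x]$, and cap every array at $v$ from position $x$ onwards. This accounts for a change of policy at the anchor.
\end{enumerate}
Store each array as a sequence of constant stretches in a balanced search tree, with subtree lengths and lazy additions. Splitting, joining and adding to a range take $O(\log N)$ time. Capping a non-increasing range also takes $O(\log N)$ time: search for its last entry above the cap, and replace the prefix up to that entry by one stretch. We use $O(1)$ such operations per block and policy.
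\end{proof}

\begin{theorem}\label{thm:ed}
A $c$-packed curve $P$ can be preprocessed in $\Ot(n)$ time so that, given $\eps$, $g$ and any curve $Q$, a value is returned in $\Ot(cm/\eps^3)$ time that is a $(1+\eps)$-approximation of $\ed(P,Q)$ with probability at least $1-1/N$.
\end{theorem}

\begin{proof}
If $n=m$ and $\sum_j\|p_j-q_j\|\le g$, then this sum is the answer. Otherwise, $\ed(P,Q)\ge g$. Apply Lemma~\ref{lem:trunc} to every $q_j$, with $\delta=\eps/13$, $\eta=g/m$ and $U=2g$. Round each weight up to the form $\delta\eta(1+\delta)^i$ with $i$ an integer, and cap it at $2g$. The resulting matrix $M$ has size $\Ot(cm/\eps)$ and $L=\Ot(1/\eps)$ distinct weights.

A capped distance $z$ is now represented by a weight between $z$ and $z+5\delta(z+\eta)$. An edit path has at most $m$ diagonal steps and $m\eta=g\le\ed(P,Q)$, so
\[
\ed(P,Q)\le\ed(M)\le(1+10\delta)\ed(P,Q).
\]
Return the value from Lemma~\ref{lem:edsweep}, which is at least $\ed(M)$. The guarantee follows from Lemma~\ref{lem:policy}, as $(1+10\delta)(1+2\delta)\le1+\eps$. The running time follows from $|\Pi|=\Ot(\eps^{-2})$.
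\end{proof}

\subsection{Bounded curves}\label{sec:bounded}

For $\kappa\ge1$, a curve is \emph{$\kappa$-bounded}~\cite{AKW} if the subcurve between any two of its points $u$ and $v$ lies in the union of the balls of radius $\frac\kappa2\|u-v\|$ around $u$ and $v$.

\begin{corollary}\label{cor:bounded}
Theorems~\ref{thm:main}, \ref{thm:sub} and~\ref{thm:ed} hold when $P$ is $\kappa$-bounded instead of $c$-packed, with $c$ replaced by $\kappa^d/\eps^{d-1}$ in the query times.
\end{corollary}

\begin{proof}
Packedness was used only in Lemma~\ref{lem:simpl}c. Redefine the run starting at $i$ to be the longest interval $[i,i']$ whose vertices are within $L_\infty$ distance $\mu_i/\sqrt d$ of $p_i$. A balanced tree of bounding boxes, built in $O(n)$ time, finds it in $O(\log n)$ time. Lemma~\ref{lem:simpl}b is unaffected.

Let $[i,i']$ and $[h,h']$, with $i'<h$, be two runs in the group of $\rho$. The vertex $p_{i'+1}$ lies on $P[i,h]$, so
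\[
\delta\rho/\sqrt d<\|p_i-p_{i'+1}\|\le(1+\kappa/2)\,\|p_i-p_h\|.
\]
The first vertices of the runs in the group are thus $\Omega(\delta\rho/\kappa)$ apart, and they lie within distance $2\rho$ of $q$. By a volume argument there are $O((\kappa/\delta)^d)$ of them. This bound replaces $O(c/\delta)$ throughout.
\end{proof}

\section{Conclusion}

We have shown that one realistic curve is enough to $(1+\eps)$-approximate dynamic time warping in nearly-linear time. After preprocessing that curve, the time depends only polylogarithmically on its size. The same holds for subsequence search and for geometric edit distance.

Several questions remain. Our bounds carry more logarithmic factors than the $O(c\,\eps^{-1}n\log n)$ bound for two $c$-packed curves, and we have not tried to minimise them. For geometric edit distance, can the randomisation be removed and the factor $\eps^{-3}$ be reduced to $\eps^{-1}$? Finally, does the continuous version of dynamic time warping admit a nearly-linear time approximation scheme when one curve is $c$-packed?

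\end{document}
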